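\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\opt}{\mathrm{opt}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\est}{\operatorname{est}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ncs}{\texorpdfstring{$k$}{k}-Steiner-2NCS}
\newcommand{\ecs}{\texorpdfstring{$k$}{k}-Steiner-2ECS}
\newcommand{\fst}{\texorpdfstring{$k$}{k}-FST}

\title{\Large\textbf{A short proof for 2-connected network design and\\
flexible Steiner trees with few terminals}}
\author{Claude}
\date{Autonomous unpublished manuscript}

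\begin{document}
\maketitle

\begin{abstract}
In the \ncs{} problem we are given an undirected graph with $n$ nodes,
non-negative edge costs and $k$ terminals, and we seek a cheapest two-node
connected subgraph that includes every terminal. Bansal, Cheriyan, Grout and
Ibrahimpur proved that, for constant $k$, the unweighted problem can be solved
in randomized polynomial time and the weighted problem has a randomized FPTAS.

We give a short, self-contained proof of this theorem. It also lowers the
running time from $n^{O(k)}$ to $9^k n^{O(1)}$. One further lemma gives their
results for two-edge connectivity and for flexible Steiner trees.

The earlier proof depends on an algorithm for a shortest cycle through
prescribed nodes. We do without that problem. We count ear decompositions in
characteristic two, allowing the ears to be non-backtracking walks, and the
walks that go beyond a cut-node cancel in pairs.
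\end{abstract}

%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}

How much work does it take to show that the \ncs{} problem is tractable when
$k$ is a constant? An instance consists of an undirected graph $G=(V,E)$ with
$n$ nodes, a non-negative cost $c_e$ for each edge $e$, and a set
$T\subseteq V$ of $k$ terminals. The task is to compute a cheapest two-node
connected subgraph whose node set includes $T$. Addressing a question of
Feldmann, Mukherjee and van Leeuwen~\cite{FML}, Bansal, Cheriyan, Grout and
Ibrahimpur~\cite{BCGI} gave a randomized $n^{O(k)}$-time algorithm for unit
costs, and a randomized FPTAS for general costs.

We prove both results from two textbook facts, the fan lemma and the
Schwartz--Zippel lemma. Our running times are $9^k n^{O(1)}$ and
$9^k(n/\ve)^{O(1)}$, see Theorem~\ref{thm:2ncs} and
Corollary~\ref{coro:2ncs}. In particular, the unweighted problem has a
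randomized fixed-parameter algorithm; we know of no earlier proof of this.

Bansal et al.\ also treat the \emph{$k$-Flexible Steiner Tree} problem
(\fst). Here each edge is either \emph{safe} or \emph{unsafe}, and the task is
to compute a cheapest connected subgraph that includes $T$ and has no unsafe
bridge. If no edge is safe, this is the two-edge connected problem \ecs.
Section~\ref{sec:fst} recovers their $n^{O(k)}$-time algorithm and their FPTAS
for these problems. A recursion in the style of Dreyfus and Wagner~\cite{DW}
replaces their condensed block-trees and their subroutine for two terminals.

The proof in~\cite{BCGI} for \ncs{} has two layers. The outer layer bounds the
number of nodes of degree at least three in an optimal subgraph, and enumerates
these nodes, their distribution among the ears, and the ends of each ear. The
inner layer computes each ear by the algorithm of Bj\"orklund, Husfeldt and
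Taslaman~\cite{BHT} for a shortest simple cycle through prescribed nodes. (See
Wahlstr\"om~\cite{Wahl} for a determinant approach to such cycles.) Our proof
has neither layer. The point is that the ears need not be paths: it suffices
that no single node separates a terminal from the starting edge. So we fix such
a node first, and cancel only the walks that go beyond it
(Lemma~\ref{lem:cancel}). Moreover, since walks may overlap freely, all choices
for the ends of the ears can be summed at once (Lemma~\ref{lem:evaluate}).

Several ingredients come from earlier work. Growing the solution by one ear
through each missing terminal is the starting point of~\cite{BCGI}, and it
refines Whitney's ear decomposition~\cite{Whitney}. Ear recursions indexed by
node sets are used for spanning problems, in time exponential in $n$, by
Jabal Ameli et al.~\cite{JKNW}. Cancellation by reversing closed walks in
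characteristic two is the method of~\cite{Bj,BHKK,BHT}, and the algebra with
square-zero generators is that of Koutis~\cite{Koutis} and
Williams~\cite{Williams}. As in~\cite{BCGI}, costs are rounded in the manner of
Ibarra and Kim~\cite{IK}.

Two other recent papers are related. Koana and Kumabe~\cite{KK} cancel spanning
subgraphs with cut-nodes by a different device, M\"obius inversion. Zhao and
Xiao~\cite{ZX} use the theory of vital linkages to solve the min-sum disjoint
paths problem for $k$ pairs deterministically, with exponent $2^{O(k^2)}$.
Their algorithm can serve as the inner layer of~\cite{BCGI}, which makes that
method deterministic and exact for all costs, at the price of a much longer
proof. Our guarantees are those of~\cite{BCGI}: randomized, and approximate for
general costs.

%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelims}

Graphs have no loops, and $m=|E|$. For a subgraph $H$, we write $c(H)$ for the
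total cost of its edges and $H[U]$ for its subgraph induced by $U$. We write
$\Gamma_H(D)$ for the set of nodes outside $D$ that are adjacent in $H$ to a
node of $D$. The least cost of a feasible subgraph of $G$ is $\opt(G)$, or just
$\opt$; it is $\infty$ if there is no feasible subgraph. Throughout,
$0<\ve\le1$ and $0<\eta\le\frac12$, and an arithmetic operation on input costs
counts as one step.

As in~\cite{BCGI}, we take $k\ge3$. (For \ncs{} with fewer terminals, try every
way of extending $T$ to three nodes.) For \ncs, only a cheapest edge of each
parallel class is useful, so $G$ is simple in Sections~\ref{sec:series}
and~\ref{sec:2ncs}. For \fst, we keep two cheapest edges and a cheapest safe
edge of each class. Thus $m=O(n^2)$.

\subsection{2NC graphs and blocks}

A graph is \emph{2NC} (two-node connected) if it is connected, has at least
three nodes, and has no cut-node. The \emph{blocks} of a graph are its maximal
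connected subgraphs that have no cut-node of their own. If $B$ is a block of
$H$, then every component $D$ of $H-V(B)$ has $|\Gamma_H(D)|\le1$. Otherwise, a
path through $D$ between two nodes of $B$ could be added to $B$. We use the
following form of Menger's theorem.

\begin{proposition}[Fan lemma, see \cite{Diestel}]\label{prop:fan}
Let $H$ be 2NC, let $U\subseteq V(H)$ with $|U|\ge2$, and let
$t\in V(H)\setminus U$. Then $t$ lies on a path of $H$ that has its two ends in
$U$ and no internal node in $U$.
\end{proposition}

\subsection{Walks}

\emph{All walks in this paper are non-backtracking.} That is, a \emph{walk} is
a sequence $W=v_0v_1\dots v_\ell$ with $\ell\ge1$, in which consecutive nodes
are adjacent and $v_{j-1}\ne v_{j+1}$ for $0<j<\ell$. No walk equals its own
reverse, since it would then have a loop or a backtracking step at its middle.
Let $\odd(W)$ be the set of nodes that occur an odd number of times among
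$v_1,\dots,v_{\ell-1}$. For a path, this is the set of internal nodes.

\subsection{Polynomials and power series}

For a power series $\Psi$ in $q$, let $\ord\Psi$ be the least exponent of $q$
that has a nonzero coefficient, with $\ord 0=\infty$.

\begin{proposition}[Schwartz \cite{Schwartz}, Zippel \cite{Zippel}]
\label{prop:sz}
A nonzero polynomial of total degree at most $d$ over a finite field $\K$
vanishes at a uniformly random point with probability at most $d/|\K|$.
\end{proposition}

%%%%%%%%%%%%%%%%%%%%
\section{A generating function for \ncs}\label{sec:series}

In this section the costs are positive integers, and $C:=c(G)$. We define a
power series $\Phi$ and show that $\ord\Phi=\opt$.

Write $T=\{t_1,\dots,t_k\}$, and fix a linear order on $V$. Let $\K$ be the
smallest field of characteristic two with at least $2(m+1)C$ elements, and give
the edges distinct labels $\lambda_e\in\K$. We use a variable $q$ to record
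cost, and variables $x_{i,e}$ ($0\le i\le k$, $e\in E$) to record the edges of
the $i$th ear. For a walk $W$, put
\[
 x_i(W):=\prod_{e\in W} q^{c_e}x_{i,e},
\]
with one factor for each traversal of an edge.

\begin{definition}[Ear-walk]
For $1\le i\le k$ and $U\subseteq V$, let $\W_i(U)$ be the set of walks
$v_0\dots v_\ell$ that visit $t_i$ exactly once and have ends $v_0<v_\ell$ in
$U\setminus\{t_i\}$. We call them \emph{ear-walks}. The \emph{weight} of
$W\in\W_i(U)$ is $w_i(W):=(\lambda_e+\lambda_f)\,x_i(W)$, where $e$ and $f$ are
the two edges of $W$ at $t_i$.
\end{definition}

The factor $\lambda_e+\lambda_f$ is nonzero because $e\ne f$; its purpose will
appear in Lemma~\ref{lem:evaluate}. We start from a single edge and process the
terminals in order, thinking of $U$ as the set of nodes reached so far. Put
$\Phi_{k+1}(U):=1$, and for $i=k,\dots,1$ put
\begin{equation}\label{eq:rec}
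 \Phi_i(U):=\mathbf 1_{t_i\in U}\,\Phi_{i+1}(U)
   +\sum_{W\in\W_i(U)} w_i(W)\,\Phi_{i+1}\bigl(U\mathbin{\triangle}\odd(W)\bigr),
\end{equation}
where $\triangle$ is symmetric difference. Finally, put
\[
 \Phi:=\sum_{rs\in E} q^{c_{rs}}x_{0,rs}\,\Phi_1(\{r,s\}).
\]
Only finitely many walks have a given cost, so these are power series in $q$
whose coefficients are polynomials over $\K$ in the variables $x_{i,e}$.

The first lemma says that feasible subgraphs leave a trace in $\Phi$.

\begin{lemma}\label{lem:survive}
Let $H$ be a 2NC subgraph that includes $T$, and let $U\subseteq V(H)$ with
$|U|\ge2$. Then $\ord\Phi_i(U)\le c(H)-c(H[U])$ for $1\le i\le k+1$.
\end{lemma}

\begin{proof}
We use downward induction on $i$; the case $i=k+1$ is trivial. The variables
$x_{i,e}$ do not occur in $\Phi_{i+1}$. Hence, terms of~\eqref{eq:rec} that
have different monomials in these variables cannot cancel.

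If $t_i\in U$, then the first term is the only one free of these variables, so
$\ord\Phi_i(U)\le\ord\Phi_{i+1}(U)$ and we are done. Otherwise, let
$P\in\W_i(U)$ be the path through $t_i$ given by Proposition~\ref{prop:fan},
read from its smaller end. Let
$U':=U\cup V(P)=U\mathbin{\triangle}\odd(P)$. No other ear-walk has the same
monomial as $P$, and the edges of $P$ lie in $H[U']$ but not in $H[U]$.
Therefore
\[
 \ord\Phi_i(U)\le c(P)+\ord\Phi_{i+1}(U')
 \le c(P)+c(H)-c(H[U'])\le c(H)-c(H[U]).\qedhere
\]
\end{proof}

The second lemma says that a terminal beyond a cut-node makes the series
vanish.

\begin{lemma}\label{lem:cancel}
Let $D\subseteq V\setminus U$ satisfy $|\Gamma_G(D)|\le1$. If $D$ contains one
of $t_i,\dots,t_k$, then $\Phi_i(U)=0$.
\end{lemma}

\begin{proof}
Suppose that $W\in\W_i(U)$ visits $D$. Take the first maximal subwalk of $W$ in
which every edge has an end in $D$. Since $W$ starts and ends outside $D$, both
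ends of this subwalk lie in $\Gamma_G(D)$, so they coincide. Reverse the
subwalk. This creates no backtracking, because the edges just before and just
after it (if any) have no end in $D$. We obtain an ear-walk $W'$ with
$w_i(W')=w_i(W)$ and $\odd(W')=\odd(W)$. We have $W'\ne W$, since no walk
equals its reverse, and the same operation takes $W'$ back to $W$. Thus, in
characteristic two, the ear-walks that visit $D$ cancel in pairs
in~\eqref{eq:rec}.

If $t_i\in D$, then no term of~\eqref{eq:rec} remains. Otherwise, $D$ contains
one of $t_{i+1},\dots,t_k$, and each remaining term has a factor
$\Phi_{i+1}(U')$ with $U'\cap D=\emptyset$. This factor is zero by downward
induction on $i$.
\end{proof}

\begin{proposition}\label{prop:order}
$\ord\Phi=\opt$.
\end{proposition}

\begin{proof}
The summands of $\Phi$ have different variables $x_{0,rs}$, so they do not
cancel one another. Applying Lemma~\ref{lem:survive} to an optimal subgraph
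$H$, with $i=1$ and $U=\{r,s\}$ for an edge $rs$ of $H$, gives
$\ord\Phi\le\opt$.

Conversely, take a monomial of $\Phi$, say from the summand of $rs$, and let
$d$ be its degree in $q$. Let $G'$ consist of all nodes of $G$ and of the edges
whose variables occur in this monomial. Then $c(G')\le d$. Setting the
variables of all other edges to zero preserves the monomial, and it turns the
series of $G$ into those of $G'$. So $\Phi_1(\{r,s\})\ne0$ for $G'$. Let $B$ be
the block of $G'$ that contains the edge $rs$. By Lemma~\ref{lem:cancel}
applied to $G'$, no component of $G'-V(B)$ contains a terminal. Hence $B$
includes $T$. As $k\ge3$, the block $B$ is 2NC, and $\opt\le c(B)\le d$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{FPTAS for \ncs}\label{sec:2ncs}

We first solve the problem exactly for positive integer costs, keeping the
notation of Section~\ref{sec:series}, and then round general costs. The
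recursion~\eqref{eq:rec} ranges over $2^n$ sets $U$. However, $\Phi_i(U)$ is a
coefficient of a product with one factor for each node of $U$, so it is enough
to compute the $n$ factors.

\begin{lemma}\label{lem:evaluate}
Given values in $\K$ for the variables $x_{i,e}$, we can compute $\Phi$ modulo
$q^{C+1}$ in time $9^k(nC)^{O(1)}$.
\end{lemma}

\begin{proof}
Work in the ring obtained from $\K[q]/(q^{C+1})$ by adjoining commuting
generators $\alpha_1,\beta_1,\dots,\alpha_k,\beta_k$ whose squares are zero.
For $i=k+1,\dots,1$, we construct elements $z_{i,v}$ ($v\in V$) that involve
only generators of index at least $i$, such that $z_{i,v}^2=1$ and, for every
$U\subseteq V$,
\begin{equation}\label{eq:product}
 \Phi_i(U)\ \text{ is the coefficient of }\
 \alpha_i\beta_i\cdots\alpha_k\beta_k\ \text{ in }\ \prod_{v\in U}z_{i,v}.
\end{equation}
Then $\Phi$ is obtained from the $m$ products $z_{1,r}z_{1,s}$.

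Start with $z_{k+1,v}:=1$. For $i\le k$, abbreviate $t:=t_i$,
$z_v:=z_{i+1,v}$ and $z(U):=\prod_{v\in U}z_v$. Since $z_v^2=1$, we have
$z(U)z(U')=z(U\mathbin{\triangle}U')$. A \emph{leg} is a walk that starts at
$t$ and does not return to $t$. Let $\lambda(L)$ be the label of the first edge
of a leg $L$. For $v\ne t$, summing over the legs $L$ that end at $v$, put
\[
 A_v:=z_t\sum_L\lambda(L)\,x_i(L)\,z(\odd(L)),\qquad
 B_v:=\sum_L x_i(L)\,z(\odd(L)).
\]
Define
\[
 z_{i,t}:=z_t\,(1+\alpha_i\beta_i),\qquad
 z_{i,v}:=z_v\,(1+\alpha_iA_v+\beta_iB_v)\quad\text{for }v\ne t.
\]
These elements square to $1$, because squaring is additive in characteristic
two. The coefficient of $\alpha_i\beta_i$ in $\prod_{v\in U}z_{i,v}$ is
\begin{equation}\label{eq:coeff}
 z(U)\Bigl(\mathbf 1_{t\in U}
 +\sum_{u<v\text{ in }U\setminus\{t\}}(A_uB_v+A_vB_u)\Bigr).
\end{equation}
A leg $L$ to $u$ and a leg $L'$ to $v$ contribute to $A_uB_v+A_vB_u$ with the
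factor $\lambda(L)+\lambda(L')$. If they have the same first edge, they
contribute zero. Otherwise, the reverse of $L$ followed by $L'$ is an ear-walk
$W$, and they contribute $w_i(W)\,z(\odd(W))$. Each ear-walk arises exactly
once in this way. So \eqref{eq:coeff} equals
\[
 \mathbf 1_{t\in U}\,z(U)
 +\sum_{W\in\W_i(U)}w_i(W)\,z\bigl(U\mathbin{\triangle}\odd(W)\bigr).
\]
By induction, the coefficient of
$\alpha_{i+1}\beta_{i+1}\cdots\alpha_k\beta_k$ here is the right side
of~\eqref{eq:rec}. This proves~\eqref{eq:product}.

The sums over legs are computed one edge at a time. For an edge $uv$ with
$v\ne t$, let $b(u,v)$ be the part of $B_v$ due to legs whose last step is from
$u$ to $v$. Then
\[
 b(t,v)=x_i(tv),\qquad
 b(u,v)=x_i(uv)\,z_u\sum_{p\in\Gamma_G(u)\setminus\{v\}}b(p,u)
 \quad\text{for }u\ne t.
\]
Iterating these equations $C$ times from zero accounts for all legs with at
most $C$ edges, and longer legs vanish modulo $q^{C+1}$. The same iteration
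with $b(t,v)=z_t\lambda_{tv}\,x_i(tv)$ gives $A_v$. In total we use
$(nC)^{O(1)}$ ring operations. Each takes $O(9^k)$ operations in
$\K[q]/(q^{C+1})$, as there are $3^{2k}$ ordered pairs of disjoint sets of
generators.
\end{proof}

For $F\subseteq E$, let $\est(F)$ denote the following estimate of
$\opt(V,F)$. Choose fresh, uniformly random values for the variables, apply
Lemma~\ref{lem:evaluate} to the graph $(V,F)$ with the same $\K$ and $C$, and
return the order of the result. The algorithm discards edges as long as the
estimate does not increase.

\begin{center}
\begin{minipage}{0.8\textwidth}
\textbf{Algorithm} $\A_{\mathrm{ear}}(G,c,T)$\\
(Initialize) $F:=E$; $d:=\est(E)$;\\
\textsc{For} $e\in E$:\\
\mbox{}\quad\textsc{If} $\est(F\setminus\{e\})\le d$, remove $e$ from $F$;\\
\textsc{End For};\\
\textsc{Output} the subgraph formed by the edges of $F$, if it is feasible.
\end{minipage}
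\end{center}

\begin{theorem}\label{thm:2ncs}
Given a feasible instance of \ncs{} with positive integer costs of sum $C$, a
randomized algorithm finds an optimal subgraph with probability at least
$1-\eta$ in time $9^k(nC)^{O(1)}\log\frac1\eta$. For the unweighted problem,
the time is $9^kn^{O(1)}\log\frac1\eta$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:order}, $\est(F)=\opt(V,F)$ unless $\opt(V,F)$ is
finite and the coefficient of $q^{\opt(V,F)}$ vanishes at the random point.
This coefficient is a nonzero polynomial, and its degree is at most $C$ because
every edge costs at least one. By Proposition~\ref{prop:sz}, all $m+1$
estimates in a run are correct with probability at least
$1-(m+1)C/|\K|\ge\frac12$.

In that case, the final set $F$ contains the edges of an optimal subgraph $H$.
It contains no other edge, since an edge outside $H$ would have been removed
when it was examined. Run the algorithm $\lceil\log_2\frac1\eta\rceil$ times
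and keep the cheapest output. Lemma~\ref{lem:evaluate} gives the time bound.
\end{proof}

\begin{corollary}\label{coro:2ncs}
Given a feasible instance of \ncs{} with non-negative costs, a randomized
algorithm finds a feasible subgraph of cost at most $(1+\ve)\opt$ with
probability at least $1-\eta$ in time $9^k(n/\ve)^{O(1)}\log\frac1\eta$.
\end{corollary}

\begin{proof}
For each value $\delta$ among the edge costs, delete the edges that cost more
than $\delta$, and put $\mu:=\ve\delta/m$. Apply Theorem~\ref{thm:2ncs} with
the costs $c'_e:=1+\lfloor c_e/\mu\rfloor$, or with unit costs if $\delta=0$.
These costs sum to at most $m(1+m/\ve)$. Return the output that is cheapest
with respect to $c$.

Let $H^*$ be optimal, and consider the run in which $\delta$ is the largest
edge cost in $H^*$. With probability at least $1-\eta$, it returns a
$c'$-optimal subgraph $H$. If $\delta=0$, then $c(H)=0$. Otherwise
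$c_e\le\mu c'_e\le c_e+\mu$, and so
\[
 c(H)\le\mu c'(H)\le\mu c'(H^*)\le c(H^*)+\ve\delta\le(1+\ve)\opt.\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{FPTAS for \fst{} and \ecs}\label{sec:fst}

Again we begin with positive integer costs of sum $C$. Call a subgraph
\emph{flexible} if it is connected and each of its unsafe edges lies on one of
its cycles (two parallel edges form a cycle). The \fst{} problem asks for a
cheapest flexible subgraph that includes $T$. If two flexible subgraphs share a
node, then their union is flexible.

We assemble the solution from the following flexible subgraphs, which we call
\emph{pieces}: single nodes, single safe edges, pairs of parallel edges, and
the 2NC subgraphs returned by Theorem~\ref{thm:2ncs} for all terminal sets
$S\subseteq V$ with $3\le|S|\le k$. Let $\mathcal S$ be the family of nonempty
sets of at most $k$ nodes. For each $S\in\mathcal S$, the algorithm stores a
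flexible subgraph $H_S$ that includes $S$. An undefined entry, or a union
involving one, has cost $\infty$.

\begin{center}
\begin{minipage}{0.85\textwidth}
\textbf{Algorithm} $\A_{\mathrm{glue}}(G,c,T)$\\
(Initialize) for each $S\in\mathcal S$, let $H_S$ be a cheapest piece that
includes $S$, if any;\\
\textsc{For} round $j=1,\dots,n$:\\
\mbox{}\quad\textsc{For} $S,S_1,S_2\in\mathcal S$ with
$S_1\cap S_2\ne\emptyset$ and $S\subseteq S_1\cup S_2$:\\
\mbox{}\quad\quad\textsc{If} $c(H_{S_1}\cup H_{S_2})<c(H_S)$, set
$H_S:=H_{S_1}\cup H_{S_2}$;\\
\mbox{}\quad\textsc{End For};\\
\textsc{End For};\\
\textsc{Output} $H_T$, if it is defined.
\end{minipage}
\end{center}

\begin{lemma}\label{lem:glue}
Suppose that every call to Theorem~\ref{thm:2ncs} on a feasible instance
returns an optimal subgraph. Let $J$ be a flexible subgraph with at most $j$
nodes that includes $S\in\mathcal S$. Then $c(H_S)\le c(J)$ after round $j$.
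\end{lemma}

\begin{proof}
We use induction on $j$, noting that the stored costs never increase. Suppose
first that $J$ has no cut-node. If $J$ has one node, it is a piece. If it has
two nodes, it contains a safe edge or a pair of parallel edges. Otherwise it is
2NC, and it includes a set $S'\supseteq S$ with $3\le|S'|\le k$. In each case,
$c(H_S)\le c(J)$ holds from the start.

Now let $v$ be a cut-node of $J$. Write $J=J_1\cup J_2$, where $J_1$ and $J_2$
are connected, have fewer nodes than $J$, and share only $v$. Every cycle of
$J$ lies in one of them, so both are flexible. If one of them includes $S$,
apply induction to it. Otherwise, each of the sets
$S_h:=(S\cap V(J_h))\cup\{v\}$, $h=1,2$, has at most $|S|$ nodes. By induction,
$c(H_{S_h})\le c(J_h)$ after round $j-1$. Round $j$ then ensures
$c(H_S)\le c(J_1)+c(J_2)=c(J)$.
\end{proof}

\begin{theorem}\label{thm:fst}
Given a feasible instance of \fst{} or \ecs{} with positive integer costs of
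sum $C$, a randomized algorithm finds an optimal subgraph with probability at
least $1-\eta$ in time $n^{O(k)}C^{O(1)}\log\frac1\eta$. For the unweighted
problems, the time is $n^{O(k)}\log\frac1\eta$.
\end{theorem}

\begin{proof}
We have $|\mathcal S|\le n^k$. Make each call to Theorem~\ref{thm:2ncs} with
failure probability $\eta/n^k$, and apply Lemma~\ref{lem:glue} to an optimal
subgraph $J$, with $S=T$ and $j=n$. The loops take time $n^{3k+O(1)}$. For
\ecs, declare every edge unsafe.
\end{proof}

The proof of Corollary~\ref{coro:2ncs} does not depend on which subgraphs are
feasible. Applied to Theorem~\ref{thm:fst}, it gives the weighted result.

\begin{corollary}\label{coro:fst}
Given a feasible instance of \fst{} or \ecs{} with non-negative costs, a
randomized algorithm finds a feasible subgraph of cost at most $(1+\ve)\opt$
with probability at least $1-\eta$ in time
$n^{O(k)}(1/\ve)^{O(1)}\log\frac1\eta$.
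\end{corollary}

%%%%%%%%%%%%%%%%%%%%
\end{document}
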